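\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\Aa}{\mathcal A}
\newcommand{\uno}{\mathbf 1}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Dispersion and wave operators for $BV$ coefficients]
{Dispersion and $L^p$-boundedness of the wave operator for one dimensional
Schr\"odinger operators with $BV$ coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
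We study $H=-\partial_xa\partial_x+b\partial_x+V$ on the line, where
$a\geq c_0>0$ has bounded variation, $b\in L^1$ and $(1+|x|)V\in L^1$, with no
smallness assumption. We prove that $e^{-itH}P_{ac}$ maps $L^1$ to $L^\infty$
with norm $O(|t|^{-1/2})$ for $|t|\geq1$. For short times the norm is
$O(|t|^{-\sigma})$ with some $\sigma<1$, and no $\sigma<1$ works for all $a$.
The free rate holds at all times if $a$ has no Cantor part, or if the singular
variation of $\log a$ is less than $2\pi$. The constant $2\pi$ is optimal,
which answers a question of Beli, Ignat and Zuazua. For every $1<p<\infty$ we
also find the sharp threshold for the $L^p$ boundedness of the wave operators.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

Let $H_0$ be the free Schr\"odinger operator on the line, and let
\begin{equation}\label{eq.H}
 Hu=-(a(x)u')'+b(x)u'+V(x)u
\end{equation}
be an operator with real coefficients such that
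\begin{equation}\label{eq.hyp}
 a\in BV(\R),\qquad a\geq c_0>0,\qquad b\in L^1(\R),\qquad
 (1+|x|)V\in L^1(\R).
\end{equation}
Then $H$ is selfadjoint on $L^2(w\,dx)$, where $w=\exp(-\int_0^xb/a)$, and its
form domain is $H^1(\R)$. To compare it with $H_0$ we use the travel time $y$,
the impedance $\rho$, and the unitary map $J:L^2(dy)\to L^2(w\,dx)$ given by
\begin{equation}\label{eq.J}
 y(x)=\int_0^xa^{-1/2},\qquad \rho=w\,a^{1/2},\qquad
 Jg(x)=\rho^{-1/2}g(y(x)).
\end{equation}
The map $J$ is an isomorphism of every $L^p$. The \emph{wave operators} are the
strong limits
\[
 W_\pm=\lim_{t\to\pm\infty}e^{itH}Je^{-itH_0}.
\]
They satisfy the intertwining relation $f(H)P_{ac}=W_\pm f(H_0)W_\pm^*$, where
$P_{ac}$ projects on the absolutely continuous subspace of $H$. Hence a bound for
$W_\pm$ on $L^p$, $p\geq2$, yields the \emph{dispersive estimate}
\begin{equation}\label{eq.disp}
 \|e^{-itH}P_{ac}\|_{L^{p'}\to L^p}\leq C|t|^{\frac1p-\frac12},\qquad t\neq0.
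\end{equation}

This approach goes back to Yajima \cite{Y}, and the case $a=1$, $b=0$ is well
understood. The bounds for $1<p<\infty$ were obtained by Weder \cite{W} and
Artbazar--Yajima \cite{AY}, and under weaker decay of $V$ by D'Ancona--Fanelli
\cite{DF}. They fail in general for $p=1,\infty$ \cite{HY}. Estimate
\eqref{eq.disp} with $p=\infty$ was proved directly by Goldberg--Schlag
\cite{GS}, and for all $V$ as in \eqref{eq.hyp} by
Egorova--Kopylova--Marchenko--Teschl \cite{EKMT}.

Much less is known when $a$ is rough. In \cite{DF}, estimate \eqref{eq.disp} is
deduced for $p<\infty$ by turning the coefficients into a potential, which
requires two derivatives of $a$ in a weighted $L^1$ space. The next three results
concern $b=V=0$. Banica \cite{Ba} proved \eqref{eq.disp} for step functions
with finitely many jumps. Burq and Planchon \cite{BP} proved Strichartz
estimates for every $a\in BV$, by a method which gives no decay at fixed times.
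Beli, Ignat and Zuazua \cite{BIZ} proved \eqref{eq.disp} when the total variation
of $\log a$ is less than $2\pi$. They showed that $2\pi$ is sharp for a related
estimate on the wave equation, and left open whether dispersion for the
Schr\"odinger equation can fail at larger variation. To our knowledge it has
remained unknown whether a general $BV$ coefficient disperses. We settle this
question here, together with its counterpart for $W_\pm$.

Some notation is needed. The derivative of a $BV$ function is the sum of an
absolutely continuous part and a singular part $D^s$. The latter consists of
atoms and of a nonatomic part, called the \emph{Cantor part}. We write
\[
 \kappa(a)=|D^s\log a|(\R)
\]
for the \emph{singular variation} of $\log a$. Next, let $Sf(m)=f(m-1)$ be the
shift on $\ell^p(\Z)$, and define for $1\leq p\leq\infty$
\begin{equation}\label{eq.kappa}
 h_p(r)=\lim_{\epsilon\downarrow0}
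 \frac{\|1+\epsilon(S-r^2S^{-1})\|_{\ell^p\to\ell^p}-1}{\epsilon},
 \qquad \kappa_p=4\int_0^\infty\frac{dr}{h_p(r)}.
\end{equation}
We check in Section \ref{sec.high} that $\kappa_p=\kappa_{p'}$ and
\begin{equation}\label{eq.kasym}
 \kappa_1=\kappa_\infty=2\pi,\qquad \kappa_2=\infty,\qquad
 \kappa_p=4\log\frac1{|1-2/p|}+O(1).
\end{equation}

Our first result says that the free decay rate holds at large times for all
coefficients in \eqref{eq.hyp}.

\begin{thm}\label{thm.1}
Assume \eqref{eq.hyp}. There exist $C$ and $\sigma\in[\frac12,1)$, depending on
$H$, such that
\begin{equation}\label{eq.main}
 \|e^{-itH}P_{ac}\|_{L^1\to L^\infty}\leq C\bigl(|t|^{-1/2}+|t|^{-\sigma}\bigr),
 \qquad t\neq0.
\end{equation}
If $a$ has no Cantor part, or if $\kappa(a)<2\pi$, one can take
$\sigma=\frac12$.
\end{thm}

\begin{thm}\label{thm.2}
Assume \eqref{eq.hyp}. The wave operators exist and $W_\pm W_\pm^*=P_{ac}$. Let
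$1\leq p\leq\infty$, and suppose that $a$ has no Cantor part or that
$\kappa(a)<\kappa_p$. If $1<p<\infty$, then $W_\pm$ and $W_\pm^*$ are bounded on
$L^p$. If $p=1$ or $p=\infty$, then
\begin{equation}\label{eq.end}
 \|W_\pm g\|_{L^p}\leq C\|g\|_{L^p}+C\|\HH g\|_{L^p},\qquad g\in L^2,
\end{equation}
where $\HH$ denotes the Hilbert transform.
\end{thm}

The thresholds $\kappa_p$ and $2\pi$ and the range of $\sigma$ are optimal,
already for continuous monotone coefficients. Let $\mathcal C_\kappa$ be the
class of continuous nondecreasing functions $a$ which equal $1$ near $-\infty$ and
$e^\kappa$ near $+\infty$. For such $a$ the total variation of $\log a$ is
$\kappa$.

\begin{thm}\label{thm.3}
Let $b=V=0$.
\begin{enumerate}
\item[(i)] If $1<p<\infty$ and $\kappa_p\leq\kappa<\infty$, there is
$a\in\mathcal C_\kappa$ for which $W_\pm$ are unbounded on $L^p$.
\item[(ii)] If $\kappa\geq2\pi$, there is $a\in\mathcal C_\kappa$ for which
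\[
 \limsup_{t\to0}|t|^{1/2}\|e^{-itH}\|_{L^1\to L^\infty}=\infty.
\]
\item[(iii)] Let $\epsilon>0$ and $2<p\leq\infty$. If $\kappa$ is large enough in
terms of $\epsilon$, there is $a\in\mathcal C_\kappa$ for which
\[
 \limsup_{t\to0}|t|^{1-\frac2p-\epsilon}\|e^{-itH}\|_{L^{p'}\to L^p}=\infty.
\]
\end{enumerate}
\end{thm}

\begin{remark}
By interpolation, \eqref{eq.main} gives the $L^{p'}\to L^p$ bound
$C|t|^{-\sigma(1-2/p)}$ for $|t|\leq1$. Part (iii) shows that no $\sigma<1$ is
valid for all $a$. In particular, for each $p>2$ estimate \eqref{eq.disp} fails
for some $BV$ coefficient, although the Strichartz estimates of \cite{BP} hold.
For $2<p<\infty$ we do not determine the exact variation at which
\eqref{eq.disp} first fails; it is finite and at least $\kappa_p$.
\end{remark}

\begin{remark}
The class $\mathcal C_\kappa$ is invariant under dilations. Thus (ii) also shows
that, for $\kappa\geq2\pi$, the constant in the large time estimate cannot be
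uniform over $\mathcal C_\kappa$.
\end{remark}

\begin{remark}
Everything depends on the transmission coefficient, which is essentially the
reciprocal of the Fourier transform of a finite measure. Wiener's lemma was used
to control it in \cite{Ba,GS,DF,EKMT}. For general measures that lemma is false,
as Wiener and Pitt discovered \cite{WP}, and so is its analogue for $L^p$
multipliers \cite{I,Z}. Theorems \ref{thm.2} and \ref{thm.3} locate the onset of
this phenomenon by means of a Riccati equation with controls. The averaging over
translates in the proof of (iii) is borrowed from the theory of operating
functions \cite{HKKR}.
\end{remark}

\begin{remark}
No assumption is made at zero energy. For $a=1$, $b=0$, the key fact that one
moment of $V$ controls the transmission coefficient also in the resonant case is
due to \cite{EKMT}. The obstruction found here lies at high energy: the proof of
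Theorem \ref{thm.2} and Wiener's lemma show that $W_\pm\psi(H_0)$ is always
bounded on $L^p$, $1<p<\infty$, if $\psi\in C_c^\infty$.
\end{remark}

\begin{remark}
Theorems \ref{thm.1} and \ref{thm.2} hold, with the same proofs, for the operator
$-au''+bu'+Vu$ considered in \cite{DF}. It suffices to take
$w=a^{-1}\exp(-\int_0^xb/a)$ in \eqref{eq.J}.
\end{remark}

As an application, we obtain estimates at all times for the Schr\"odinger and
Klein--Gordon equations.

\begin{prop}\label{prop.1}
Assume \eqref{eq.hyp} and let $2\leq p<\infty$. If $a$ has no Cantor part, or if
$\kappa(a)<\kappa_p$, then \eqref{eq.disp} holds and
\[
 \bigl\|e^{it\sqrt{H+1}}(H+1)^{-\frac32(\frac12-\frac1p)}P_{ac}
 \bigr\|_{L^{p'}\to L^p}\leq C|t|^{\frac1p-\frac12}.
\]
In particular, both estimates hold for every $a$ when
$1-2/p<ce^{-\kappa(a)/4}$, with an absolute constant $c>0$.
\end{prop}

\begin{proof}
Both estimates are classical for $H_0$; see \cite{Br} for the second. By Theorem
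\ref{thm.2}, $W_+$ is bounded on $L^p$ and $W_+^*$ on $L^{p'}$, so the
intertwining relation transfers them to $H$. The last claim follows from
\eqref{eq.kasym}.
\end{proof}

In Section \ref{sec.jost} we represent the Jost functions by finite measures.
Section \ref{sec.large} proves \eqref{eq.main}. Section \ref{sec.high} proves
Theorem \ref{thm.2} and the last claim of Theorem \ref{thm.1}, and Section
\ref{sec.mono} proves Theorem \ref{thm.3}.

\section{Fourier--Stieltjes properties of the Jost functions}\label{sec.jost}

From now on we work in the variable $y$ with $\LL=J^{-1}HJ$. Writing
$X=\rho^{1/2}u$, the equation $\LL X=k^2X$ becomes
\begin{equation}\label{eq.ode}
 -(\rho u')'+\rho Vu=k^2\rho u,
\end{equation}
with $u$ and $\rho u'$ locally absolutely continuous. Put $q=\frac12\log\rho$.
Since $y(x)$ is bi-Lipschitz, $dq$ is a finite real measure, and its singular
part $dq^s$ has total variation $\kappa(a)/4$. If $a$ has no Cantor part, $dq^s$
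is purely atomic.

We may assume that $V$ has compact support. Indeed, the Volterra equation
\[
 \phi_+(y)=1+\int_y^\infty\Bigl(\int_y^s\rho^{-1}\Bigr)\rho(s)V(s)\phi_+(s)\,ds
\]
defines a solution of \eqref{eq.ode} with $k=0$ which tends to $1$ at $+\infty$.
Moreover $\rho\phi_+'=-\int_y^\infty\rho V\phi_+$ is integrable near $+\infty$.
Define $\phi_-$ in the same way at $-\infty$. Choose $\phi>0$ equal to $\phi_\pm$
near $\pm\infty$, with $\phi$ and $\rho\phi'$ locally absolutely continuous; this
is an ordinary $W^{2,1}_{loc}$ gluing in the variable $\int_0^y\rho^{-1}$. Then
$u/\phi$ solves \eqref{eq.ode} with $\rho$ replaced by $\rho\phi^2$ and $V$
replaced by $V-(\rho\phi')'/(\rho\phi)$, which is integrable and compactly
supported. Neither $X$ nor $dq^s$ changes. We fix $R>0$ such that $V=0$ outside
$[-R,R]$ and $\pm R$ are not atoms of $dq$.

For real $k\neq0$, the \emph{Jost functions} $f_\pm(k,y)$ are the solutions $X$
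with $f_\pm-e^{\pm iky}\to0$ as $y\to\pm\infty$; they are constructed below. The
transmission and reflection coefficients are defined by
\begin{equation}\label{eq.T}
 T(k)f_-=\overline{f_+}+\mathcal R(k)f_+.
\end{equation}
As usual, the Wronskian gives $|T|^2+|\mathcal R|^2=1$, and the same $T$ appears
when $f_+$ and $f_-$ are exchanged. Changing $k$ into $-k$ conjugates all these
functions.

We write $\hat g(k)=\int e^{-iky}g(y)\,dy$ and $D=-i\partial_y$. Let $\MM$ be the
Banach algebra of Fourier transforms of finite measures, normed by the total
variation, and let $\Aa\subset\MM$ be the closed ideal of transforms of $L^1$
functions. For a finite real measure $\mu$ set
\[
 \Sigma(z)=\begin{pmatrix}0&z\\ z^{-1}&0\end{pmatrix},\qquad
 \Sigma[\mu]=\int\Sigma(e^{-2iky})\,d\mu(y),
\]
so that $\Sigma[\mu]$ is a matrix with entries in $\MM$.

\begin{lem}\label{lem.jost}
For one of the two functions $\vartheta=1$ and $\vartheta=k/(k+i)$, the following
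hold.
\begin{enumerate}
\item[(a)] The function $\alpha=\vartheta/T$ belongs to $\MM$, and
$\inf_\R|\alpha|>0$.
\item[(b)] We have $\vartheta f_\pm=e^{iky}A_\pm+e^{-iky}B_\pm$, where
$y\mapsto A_\pm(\cdot,y)$ and $y\mapsto B_\pm(\cdot,y)$ have bounded variation
from $\R$ to $\MM$, and
\[
 A_+(-\infty)=B_-(+\infty)=\alpha,\qquad B_+(+\infty)=A_-(-\infty)=0.
\]
Moreover $f_\pm(\cdot,y)$ is bounded in $\MM$ for $\pm y\geq0$.
\item[(c)] For every $\delta>0$ there are real measures $\mu_1,\dots,\mu_n$ with
$\sum|\mu_j|=|dq^s|$ such that
\[
 \operatorname{dist}_\MM\Bigl(\alpha-
 \bigl(e^{\Sigma[\mu_n]}\cdots e^{\Sigma[\mu_1]}\bigr)_{22},\ \Aa\Bigr)
 \leq C\delta.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $Y=\rho^{1/2}u'/(ik)$ for $|y|>R$ and $Y=\rho^{1/2}u'/(i(k+i))$ for $|y|<R$.
Define the column vector $\Psi=(A,B)$ by
\[
 X=e^{iky}A+e^{-iky}B,\qquad Y=e^{iky}A-e^{-iky}B.
\]
If $q$ is smooth, then in each of the three regions \eqref{eq.ode} is equivalent
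to $\Psi'=(q'\Sigma(e^{-2iky})+E)\Psi$. Here $E=0$ for $|y|>R$, while for $|y|<R$
\[
 E=\begin{pmatrix}0&e^{-2iky}\\-e^{2iky}&0\end{pmatrix}
 +\frac{V+1}{2i(k+i)}
 \begin{pmatrix}1&e^{-2iky}\\-e^{2iky}&-1\end{pmatrix}.
\]
Let $I$ be an interval inside one region. Let $G_I$ be the matrix which carries
$\Psi$ across $I$ from left to right, including the jumps at points of $I$. With
the finite measure $\nu=|dq|+\uno_{[-R,R]}(1+|V|)\,dy$, we have
\begin{equation}\label{eq.volt}
 \Bigl\|G_I-1-\Sigma[\uno_Idq]-\int_IE\,dy\Bigr\|_\MM\leq C\nu(I)^2.
\end{equation}
For smooth $q$ this follows from the Volterra series, because
$\|e^{\pm2iky}\|_\MM=1$ and $(k+i)^{-1}\in\Aa$. For general $q$ we mollify. The
solutions $(u,\rho u')$ converge for each $k$, and a continuous pointwise limit of
a sequence in a closed ball of $\MM$ lies in that ball. This proves
\eqref{eq.volt} for bounded $I$ whose endpoints are not atoms. A further limit
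gives it for all $I$, and shows that $G_I$ exists for unbounded $I$. Finally,
since $u$ and $\rho u'$ are continuous, for a single point $I$ we have exactly
\begin{equation}\label{eq.jump}
 G_I=e^{\Sigma[\uno_Idq]}.
\end{equation}

Next we match the two definitions of $Y$. Let $\theta=k/(k+i)\in1+\Aa$, and let
$U$ be the matrix which carries $(X,Y)$ across $(-R,R)$. It has determinant one,
and its entries belong to $\MM$ and are analytic near $\R$. In terms of the
exterior definition of $Y$, the same transfer is given by
\[
 \widetilde U=\begin{pmatrix}U_{11}&\theta U_{12}\\
 \theta^{-1}U_{21}&U_{22}\end{pmatrix}.
\]
If $U_{21}(0)\neq0$ we take $\vartheta=\theta$. If $U_{21}(0)=0$ we take
$\vartheta=1$. In this case $\theta^{-1}U_{21}-U_{21}=iU_{21}/k$ belongs to $\Aa$,
since it is smooth near $0$, and away from $0$ the function $1/k$ agrees with an
element of $H^1(\R)\subset\Aa$. In both cases
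\begin{equation}\label{eq.mod}
 \vartheta\widetilde U\equiv U,\qquad
 \vartheta\widetilde U^{-1}\equiv U^{-1}\pmod\Aa.
\end{equation}

The function $f_+$ corresponds to $\Psi(+\infty)=(1,0)$, and $f_-$ to
$\Psi(-\infty)=(0,1)$. By \eqref{eq.volt}, $\|G_I^{\pm1}-1\|_\MM\leq C\nu(I)$.
Together with \eqref{eq.T} and \eqref{eq.mod}, this proves (b) and $\alpha\in\MM$.
For the last claim of (b), note that the factor $\theta^{-1}$ appears only after
the solution has crossed all of $[-R,R]$.

Since $|T|\leq1$, we have $|\alpha|\geq|\vartheta|$. For (a) it remains to check
that $\alpha(0)\neq0$ when $\vartheta=\theta$. At $k=0$ the exterior transfer
matrices are diagonal in $(X,Y)$, and the only nonzero entry of
$\theta\widetilde U$ is $U_{21}(0)$. So the data $(X,Y)=(1,-1)$ of $f_-$ at
$-\infty$ are carried to $(0,c)$ at $+\infty$, with $c\neq0$. Hence
$\alpha(0)=-c/2\neq0$.

To prove (c), divide the three regions into finitely many single points and
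intervals with $\nu(I)\leq\delta$. List them from left to right as
$I_1,\dots,I_n$, and put $\mu_j=\uno_{I_j}dq^s$. By \eqref{eq.mod},
$\alpha\equiv(G_{I_n}\cdots G_{I_1})_{22}$ modulo $\Aa$. By \eqref{eq.volt} and
\eqref{eq.jump}, replacing each $G_{I_j}$ with
$\exp(\Sigma[\uno_{I_j}dq]+\int_{I_j}E\,dy)$ changes the product by $O(\delta)$ in
$\MM$. This exponent is congruent to $\Sigma[\mu_j]$ modulo $\Aa$, and (c)
follows.
\end{proof}

The Volterra series for $e^{\mp iky}f_\pm$ on $\pm y>R$ contain only exponentials
$e^{2iks}$ with $s\geq0$. Thus $f_\pm$ extend analytically to $\im k>0$, where they
decay at $\pm\infty$, and are continuous up to $\R\setminus\{0\}$. The kernel of
$(\LL-k^2)^{-1}$ is $\frac i{2k}Tf_+(k,y)f_-(k,y')$ for $y\geq y'$. Therefore the
positive spectrum is absolutely continuous. The negative spectrum is discrete,
because $V$ is form compact. By Stone's formula, for $\varphi\in C_c(\R)$ the
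symmetric kernel of $\varphi(\LL)P_{ac}$ is
\begin{equation}\label{eq.stone}
 \frac1{2\pi}\int_\R\varphi(k^2)\,T(k)f_+(k,y)f_-(k,y')\,dk,\qquad y\geq y'.
\end{equation}

\section{The large time analysis}\label{sec.large}

In general $1/\alpha$ does not belong to $\MM$. The next lemma is a substitute for
Wiener's lemma which suffices for the Schr\"odinger flow. Fix an even
$\psi\in C_c^\infty(\R)$ equal to $1$ near $0$. For bounded $m$ and $t\neq0$ put
\[
 [m]_t=\sup_{y\in\R,\ \Lambda\geq1}
 \Bigl|\int e^{-itk^2+iky}\psi(k/\Lambda)m(k)\,dk\Bigr|.
\]
Fubini's theorem and the explicit free kernel give
\begin{equation}\label{eq.module}
 [m_1m_2]_t\leq\|m_1\|_\MM[m_2]_t,\qquad [1]_t\leq C|t|^{-1/2}.
\end{equation}

\begin{lem}\label{lem.wiener}
Let $\alpha\in\MM$ and $\inf|\alpha|>0$. Then
$[1/\alpha]_t\leq C(|t|^{-1/2}+|t|^{-\sigma})$ for some $\sigma\in[\frac12,1)$.
\end{lem}

\begin{proof}
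Let $L=|t|^{-1/2}+|t|^{-1}$. We first claim that
\begin{equation}\label{eq.C2}
 [m]_t\leq CL\|m\|_{C^2},\qquad
 \|m\|_{C^2}=\max_{j\leq2}\|m^{(j)}\|_{L^\infty}.
\end{equation}
Absorb the cutoff in $m$ and complete the square, so that $y=0$. Split the
integral smoothly into the regions $|k|\leq2L$ and $|k|\geq L$. The first
contributes at most $CL\|m\|_{L^\infty}$. Two integrations by parts bound the
second by
\[
 C\|m\|_{C^2}\int_L^\infty t^{-2}(k^{-2}+k^{-4})\,dk
 \leq C\|m\|_{C^2}\,t^{-2}(L^{-1}+L^{-3})\leq CL\|m\|_{C^2}.
\]

Now let $c=\|\alpha\|_{L^\infty}^{-2}$ and $\beta=1-c|\alpha|^2\in\MM$. Then
$r=\|\beta\|_{L^\infty}<1$, and
\[
 1/\alpha=c\,\bar\alpha\sum_{n\geq0}\beta^n
\]
with uniform convergence. Fix $\epsilon>0$ and $r_1$ with $r+2\epsilon<r_1<1$.
Write $\beta=\beta_1+\beta_2$, where $\beta_1$ is the transform of a compactly
supported measure and $\|\beta_2\|_\MM\leq\epsilon$. Then $\beta_1$ has bounded
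derivatives and $|\beta_1|\leq r+\epsilon$, so that
$\|\beta_1^j\|_{C^2}\leq C(1+j)^2(r+\epsilon)^j$. By \eqref{eq.module} and
\eqref{eq.C2},
\[
 [\beta^n]_t\leq\sum_{j=0}^n\binom nj\epsilon^{n-j}[\beta_1^j]_t
 \leq CL(1+n)^2(r+2\epsilon)^n\leq CLr_1^n.
\]
We also have $[\beta^n]_t\leq C\|\beta\|_\MM^n|t|^{-1/2}$. Choose $\gamma\in(0,1)$
such that $r_1^\gamma\|\beta\|_\MM^{1-\gamma}<1$. Taking the corresponding
geometric mean of the two bounds and summing in $n$, we get
\[
 [1/\alpha]_t\leq CL^\gamma|t|^{-(1-\gamma)/2}
 \leq C\bigl(|t|^{-1/2}+|t|^{-(1+\gamma)/2}\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq.main}]
If $y\geq y'$, then $y\geq0$ or $y'\leq0$. In either case Lemma
\ref{lem.jost}(b) shows that $\vartheta f_+(\cdot,y)f_-(\cdot,y')$ is bounded in
$\MM$, uniformly in $y,y'$. Since $T=\vartheta/\alpha$, formulas
\eqref{eq.stone} and \eqref{eq.module} bound the kernel of
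$e^{-it\LL}\psi(\sqrt\LL/\Lambda)P_{ac}$ by $C[1/\alpha]_t$. Letting
$\Lambda\to\infty$ we obtain
\begin{equation}\label{eq.red}
 \|e^{-it\LL}P_{ac}\|_{L^1\to L^\infty}\leq C[1/\alpha]_t,
\end{equation}
and Lemma \ref{lem.wiener} applies.
\end{proof}

\section{The multiplier analysis}\label{sec.high}

Let $M_p$ be the commutative Banach algebra of Fourier multipliers on $L^p(\R)$,
with $M_1=M_\infty=\MM$. Recall that $M_p=M_{p'}$, and that the inclusions
$\MM\subset M_p\subset L^\infty$ are contractive.

We begin with the function $h_p$ of \eqref{eq.kappa}. For $1<p<\infty$ and
$\|f\|_{\ell^p}=1$ put
\[
 \xi_f=\sum_mf(m-1)\overline{f(m)}|f(m)|^{p-2},\qquad
 \eta_f=\sum_mf(m+1)\overline{f(m)}|f(m)|^{p-2}.
\]
Both have modulus at most one. Lumer's formula \cite{L} identifies the derivative
of the norm at the identity with the supremum of the real part of the numerical
range, that is,
\begin{equation}\label{eq.lumer}
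 h_p(r)=\sup_f\re(\xi_f-r^2\eta_f).
\end{equation}
For given moduli $|f(m)|$, the right side is a real linear combination of the
numbers $\cos(\arg f(m)-\arg f(m-1))$. Hence real sequences suffice in
\eqref{eq.lumer}.

Clearly $h_p=h_{p'}$, $h_1=1+r^2$ and $h_2=|1-r^2|$. With $s=|1-2/p|$, the
Riesz--Thorin theorem gives $h_2\leq h_p\leq h_2+2s$. Testing \eqref{eq.lumer} on
sequences proportional to $(1,\pm2)$ gives
$h_p(1)\geq|2^{p-1}-2|/(1+2^p)\geq cs$. Since $|h_p(r)-h_p(1)|\leq|1-r^2|$, we
conclude that
\[
 \max(|1-r^2|,cs/2)\leq h_p(r)\leq|1-r^2|+2s.
\]
This proves \eqref{eq.kasym}.

The constant $\kappa_p$ enters through the following system, in which
$\xi(s),\eta(s)$ are piecewise constant controls:
\begin{equation}\label{eq.ctrl}
 \Gamma'=\begin{pmatrix}0&\xi\\ \eta&0\end{pmatrix}\Gamma,\qquad\Gamma(0)=1.
\end{equation}
As long as $\Gamma_{22}\neq0$, the quotient $z=\Gamma_{12}/\Gamma_{22}$ satisfies
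\begin{equation}\label{eq.ric}
 z'=\xi-\eta z^2,\qquad z(0)=0,\qquad \Gamma_{22}'=\eta z\,\Gamma_{22}.
\end{equation}

\begin{lem}\label{lem.inv}
Let $1\leq p\leq\infty$. If $a$ has no Cantor part, or if $\kappa(a)<\kappa_p$,
then $1/\alpha\in M_p$.
\end{lem}

\begin{proof}
We may assume $p\neq2$. By Gelfand's theorem it suffices to show that
$\chi(\alpha)\neq0$ for every character $\chi$ of $M_p$. If $\chi$ does not vanish
on $\Aa$, then on $\Aa$ it is the evaluation at some $k_0\in\R$. Since $\Aa$ is an
ideal in $\MM$, we get $\chi(\alpha)=\alpha(k_0)\neq0$.

Suppose now that $\chi$ vanishes on $\Aa$. Take the measures $\mu_j$ of Lemma
\ref{lem.jost}(c), omitting those which are zero, and let $v=\kappa(a)/4$. Divide
$[0,v]$ into consecutive intervals of lengths $\|\mu_j\|$. On the $j$-th interval
put
\[
 \xi=\|\mu_j\|^{-1}\chi\Bigl(\int e^{-2iky}d\mu_j\Bigr),\qquad
 \eta=\|\mu_j\|^{-1}\chi\Bigl(\int e^{2iky}d\mu_j\Bigr).
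\]
Then $|\xi|,|\eta|\leq1$ and $|\chi(\alpha)-\Gamma_{22}(v)|\leq C\delta$. So we
need a lower bound for $|\Gamma_{22}(v)|$ which is independent of $\delta$.

Each $\chi(e^{2iky})$ has modulus one, because $e^{2iky}$ and its inverse have
norm one. If $a$ has no Cantor part, the integrals above are norm convergent
sums, so $\eta=\bar\xi$. Then $|\Gamma_{22}|^2-|\Gamma_{12}|^2=1$, and
$|\Gamma_{22}(v)|\geq1$.

In general $\chi$ does not commute with the integrals. However, we claim that
\begin{equation}\label{eq.adm}
 \re(\bar\omega\xi-r^2\omega\eta)\leq h_p(r)
 \qquad\text{for all $r\geq0$, $|\omega|=1$.}
\end{equation}
Indeed, $1+\epsilon(\bar\omega\xi-r^2\omega\eta)$ is the value of $\chi$ at an
average, with respect to $|\mu_j|/\|\mu_j\|$, of the multipliers
\[
 1\pm\epsilon\bigl(\bar\omega e^{-2iky}-r^2\omega e^{2iky}\bigr).
\]
Each of them has $M_p$ norm at most
$\|1+\epsilon(S-r^2S^{-1})\|_{\ell^p\to\ell^p}$. For $y\neq0$, remove $\pm\omega$
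by a translation in $k$ and decompose $\R$ into cosets of $2y\Z$; for $y=0$, use
that a multiplier norm dominates the supremum norm. By Minkowski's inequality
the average obeys the same bound. Letting $\epsilon\downarrow0$ gives
\eqref{eq.adm}.

Apply \eqref{eq.adm} with $z=r\omega$ in \eqref{eq.ric}. We obtain
$|z|'\leq h_p(|z|)$ almost everywhere. Since $v<\kappa_p/4$, there is
$r_*<\infty$ with $\int_0^{r_*}dr/h_p=v$. It follows that $|z|\leq r_*$ and
$|\Gamma_{22}|\geq e^{-vr_*}$ on all of $[0,v]$.
\end{proof}

Lemma \ref{lem.inv} with $p=1$, together with \eqref{eq.module} and
\eqref{eq.red}, completes the proof of Theorem \ref{thm.1}.

For a symbol $A(k,y)$ write
$\Op(A)g(y)=\frac1{2\pi}\int e^{iky}A(k,y)\hat g(k)\,dk$.

\begin{lem}\label{lem.op}
Let $y\mapsto A(\cdot,y)$ have bounded variation from $\R$ to $M_p$,
$1\leq p\leq\infty$. Then, for $g\in L^p$ with $\hat g\in L^1$,
\begin{equation}\label{eq.op}
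 \|\Op(A)g\|_{L^p}\leq
 \bigl(\sup_y\|A\|_{M_p}+\operatorname{Var}_{M_p}A\bigr)\|g\|_{L^p}.
\end{equation}
If in addition $A(\cdot,-\infty)=0$ and $\hat g\in C_c^\infty(0,\infty)$, then
$\Op(A)e^{-itH_0}g\to0$ in $L^2$ as $t\to-\infty$.
\end{lem}

\begin{proof}
If $A$ is a step function of $y$, then $\Op(A)$ is the sum of the multiplier
$A(D,-\infty)$ and of the increments of $A$, each followed by the characteristic
function of a half line. This gives \eqref{eq.op}. A general $A$ is a uniform
limit of step functions with no larger supremum and variation, and Fatou's lemma
applies.

For the second claim, use \eqref{eq.op} with $p=2$. Up to an operator of
arbitrarily small norm, we may assume that $A=0$ for $y<-L$ and
$A=A(\cdot,+\infty)$ for $y>L$. On $[-L,L]$ the function $\Op(A)e^{-itH_0}g$ tends
to zero pointwise and boundedly, by the Riemann--Lebesgue lemma. On $(L,\infty)$
it coincides with a free solution with positive frequencies, whose $L^2$ norm
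there tends to zero as $t\to-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.2}]
Define
\begin{equation}\label{eq.W}
 Wg(y)=\frac1{2\pi}\int_0^\infty T(k)
 \bigl(f_+(k,y)\hat g(k)+f_-(k,y)\hat g(-k)\bigr)\,dk,
\end{equation}
and let $P_\pm=\frac12(1\pm i\HH)$ be the projections on $\pm k>0$. By Lemma
\ref{lem.jost}(b),
\begin{equation}\label{eq.WP}
 (W-1)P_+g(y)=\Op(A_1)P_+g(y)+\bigl(\Op(A_2)P_+g\bigr)(-y),
\end{equation}
where $A_1=A_+/\alpha-1$ and $A_2(k,y)=B_+(k,-y)/\alpha(k)$. Both symbols vanish
at $y=-\infty$, and both have bounded variation in $M_p$ whenever
$1/\alpha\in M_p$. The mirror formula holds for $P_-$.

Taking $p=2$, we see that $W$ is bounded on $L^2$. Since $\LL Wg=WH_0g$ for
$\hat g\in C_c^\infty(\R\setminus\{0\})$, we have $e^{it\LL}We^{-itH_0}=W$. By
Lemma \ref{lem.op}, $(W-1)e^{-itH_0}\to0$ strongly as $t\to-\infty$. Hence $W_-$
exists and equals $JW$. From \eqref{eq.T} we get
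\[
 2\re\bigl(Tf_+(y)f_-(y')\bigr)
 =|T|^2\bigl(f_+(y)\overline{f_+(y')}+f_-(y)\overline{f_-(y')}\bigr),
\]
so \eqref{eq.stone} says that $W\varphi(H_0)W^*=\varphi(\LL)P_{ac}$. Thus
$W_-W_-^*=P_{ac}$.

Under the additional assumption on $a$, Lemmas \ref{lem.inv} and \ref{lem.op} and
formula \eqref{eq.WP} give
\[
 \|Wg\|_{L^p}\leq C\|P_+g\|_{L^p}+C\|P_-g\|_{L^p}.
\]
This holds first when $\hat g\in L^1\cap L^2$, and then for all $g\in L^2$ by
mollification. It is \eqref{eq.end} for $p=1,\infty$, and it gives the $L^p$
boundedness for $1<p<\infty$. The bound for $W_-^*$ follows by duality, since
$\kappa_p=\kappa_{p'}$. Finally, $W_+g=\overline{W_-\bar g}$.
\end{proof}

\section{The analysis of monotone coefficients}\label{sec.mono}

In this section $b=V=0$ and $v=\kappa/4$. We consider nondecreasing functions $q$
equal to $0$ for $y\leq0$ and to $v$ for $y\geq1$. Each of them defines a
coefficient through
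\[
 \rho=e^{2q},\qquad x=\int_0^y\rho,\qquad a(x)=\rho(y)^2.
\]
The continuous ones form a complete metric space $\mathcal X$ under the uniform
distance, and they give $a\in\mathcal C_\kappa$.

We first express the three statements in terms of $T=T_q$. Here $f_+=e^{iky}$ for
$y>1$ and $f_-=e^{-iky}$ for $y<0$. If $\hat g\in C_c^\infty(0,\infty)$, then
\eqref{eq.W} gives $Wg=T(D)g$ on $y>1$. Translate $g$ to the right, and use the
boundedness of $P_\pm$ and $T(-k)=\overline{T(k)}$. We find that $T\in M_p$
whenever $W_+$ or $W_-$ is bounded on $L^p$, $1<p<\infty$. Next, by
\eqref{eq.stone}, the norm $\|e^{-it\LL}\|_{L^{p'}\to L^p}$ is at least
\[
 N_p(q,t)=\sup\frac1{2\pi}
 \Bigl|\int e^{-itk^2}T_q(k)\hat f(k)\overline{\hat g(k)}\,dk\Bigr|.
\]
The supremum is over $f\in C_c^\infty(-\infty,0)$ and $g\in C_c^\infty(1,\infty)$
of norm one in $L^{p'}$. It therefore suffices to show that the respective
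functional
\[
 \Phi_1=\|T_q\|_{M_p},\quad
 \Phi_2=\sup_{0<t\leq1}t^{\frac12}N_\infty(q,t),\quad
 \Phi_3=\sup_{0<t\leq1}t^{1-\frac2p-\epsilon}N_p(q,t)
\]
is infinite at some $q\in\mathcal X$. By \eqref{eq.main}, the last two suprema can
diverge only as $t\to0$.

\begin{lem}\label{lem.baire}
Let $\Phi$ be one of these functionals, and suppose that it is finite on
$\mathcal X$. Then there are a constant $C$ and, for every large $n$, integers
$1\leq\nu_1<\dots<\nu_n\leq n^2-2$, such that $\Phi(q)\leq C$ for all
\begin{equation}\label{eq.step}
 q=\frac vn\sum_{j=1}^n\uno_{[y_j,\infty)},\qquad
 \nu_j\leq n^2y_j<\nu_j+1.
\end{equation}
\end{lem}

\begin{proof}
If $q_i\to q$ almost everywhere, then $T_{q_i}\to T_q$ pointwise by
\eqref{eq.ode}, and $|T_{q_i}|\leq1$. Thus $\Phi$ is lower semicontinuous for this
convergence. By Baire's theorem, $\Phi\leq C$ on an open ball of $\mathcal X$,
with center $q_0$ and radius $\delta$. By mollification, the bound extends to
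step functions with jumps in $(0,1)$ whose distance from $q_0$ is less than
$\delta$. Choose $y_j^0\in[0,1]$ with $q_0(y_j^0)=jv/n$, and put
$\nu_j=j+\lfloor(n^2-n-2)y_j^0\rfloor$. Then $y_j-y_j^0=O(1/n)$ in
\eqref{eq.step}. Since $q_0$ is uniformly continuous,
$\|q-q_0\|_{L^\infty}<\delta$ for large $n$.
\end{proof}

For the step function \eqref{eq.step}, formula \eqref{eq.jump} gives
$T=1/\alpha_n(e^{-2iky_1},\dots,e^{-2iky_n})$, where
\begin{equation}\label{eq.an}
 \alpha_n(z_1,\dots,z_n)=(G_n\cdots G_1)_{22},\qquad
 G_j=\cosh\frac vn+\sinh\frac vn\;\Sigma(z_j).
\end{equation}
On the torus $|z_1|=\dots=|z_n|=1$ we have $|\alpha_n|\geq1$. We shall use twice
the following law of large numbers.

\begin{lem}\label{lem.lln}
Let $G_1,\dots,G_n$ be independent random $2\times2$ matrices with
$\|G_j-1\|\leq K/n$. Then
$\EE\|G_n\cdots G_1-\EE G_n\cdots\EE G_1\|^2\leq C(K)/n$.
\end{lem}

\begin{proof}
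The difference is the sum over $j$ of
$\EE G_n\cdots\EE G_{j+1}(G_j-\EE G_j)G_{j-1}\cdots G_1$. These are martingale
differences of size $O(1/n)$.
\end{proof}

In each of the three proofs below we assume the conclusion of Lemma
\ref{lem.baire} and reach a contradiction.

\begin{proof}[Proof of Theorem \ref{thm.3}(i)]
Choose the $y_j$ linearly independent over $\mathbb Q$. The bound
$\|T\|_{M_p}\leq C$ gives $\|g\|_{L^p}\leq C\|T(D)^{-1}g\|_{L^p}$. Apply it to
\[
 g=\sum_{m\in\Z^n}F(m)\,\uno_{[0,\delta]}\Bigl(\,\cdot-2\sum_jm_jy_j\Bigr),
\]
with $F$ finitely supported and $\delta$ small. By density we obtain
\begin{equation}\label{eq.below}
 \|F\|_{\ell^p}\leq C\|\alpha_n(S_1,\dots,S_n)F\|_{\ell^p},\qquad
 F\in\ell^p(\Z^n),
\end{equation}
where $S_j$ is the shift in the $j$-th variable.

Let $\mathcal F$ be the set of real unit vectors $f\in\ell^p(\Z)$ without zeros and
with bounded ratios $f(m\pm1)/f(m)$. It is dense among the real unit vectors, so
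the supremum in \eqref{eq.lumer} can be taken over $\mathcal F$. Fix $r_*>0$, and
choose $\delta>0$ such that $(1-\delta)^{-1}\int_0^{r_*}dr/h_p<\kappa_p/4\leq v$.
Divide $[0,r_*]$ into finitely many intervals, on each of which
$\xi_f-r^2\eta_f\geq(1-\delta)h_p(r)$ for a single $f\in\mathcal F$. Using these
controls $(\xi_f,\eta_f)$ one after the other in \eqref{eq.ric}, we reach $z=r_*$
at a time $s_*<v$. At that time
\[
 |\Gamma_{22}|=|\Gamma_{12}|/r_*\leq e^v/r_*.
\]
On the two halves of $[s_*,v]$ use any $f\in\mathcal F$ and then $(-1)^mf(m)$. They
give opposite controls, so $\Gamma(v)=\Gamma(s_*)$. We have thus defined a
piecewise constant map $s\mapsto f_s\in\mathcal F$, independent of $n$.

Take $F(m)=\prod_jf_j(m_j)$, where $f_j=f_{jv/n}$. Under the probability measure
$|F|^p$ on $\Z^n$ the coordinates $m_j$ are independent. Since $S_j^{\pm1}$ occurs
only in the $j$-th factor of \eqref{eq.an}, we have
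$\alpha_n(S_1,\dots,S_n)F=(G_n\cdots G_1)_{22}F$, where now
\[
 G_j=\cosh\frac vn+\sinh\frac vn
 \begin{pmatrix}0&f_j(m_j-1)/f_j(m_j)\\ f_j(m_j+1)/f_j(m_j)&0\end{pmatrix}.
\]
The two ratios are bounded, and their means are $\xi_{f_j}$ and $\eta_{f_j}$.
Hence $\EE G_n\cdots\EE G_1\to\Gamma(v)$. The random products are uniformly
bounded, so Lemma \ref{lem.lln} shows that the right side of \eqref{eq.below}
tends to $C|\Gamma_{22}(v)|$. Thus $1\leq Ce^v/r_*$, which is false for large
$r_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.3}(ii)]
Choose $\mathbf y=(y_1,\dots,y_n)$ with algebraically independent entries. Expand
the smooth function $1/\alpha_n=\sum_{m\in\Z^n}c_mz^m$ on the torus, so that
$\sum|c_m|<\infty$. The convolution kernel of $e^{-itD^2}T(D)$ is
\[
 (4\pi it)^{-1/2}\sum_mc_m\,e^{i(y-2m\cdot\mathbf y)^2/4t}.
\]
The bound on $\Phi_2$ controls this kernel for $y>1$. Writing $y=t\lambda$, we get
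\[
 \Bigl|\sum_mc_m\,e^{i(m\cdot\mathbf y)^2/t}e^{-i\lambda m\cdot\mathbf y}\Bigr|
 \leq C,\qquad 0<t\leq1,\quad\lambda>1/t,
\]
with $C$ independent of $n$. Kronecker's theorem in $\lambda$ removes the second
exponential. The numbers $y_iy_j$, $i\leq j$, are also linearly independent over
$\mathbb Q$, so Kronecker's theorem in $1/t$ gives
\[
 \Bigl|\sum_mc_m\prod_j\omega_j^{m_j^2}\Bigr|\leq C
 \qquad\text{whenever $|\omega_1|=\dots=|\omega_n|=1$.}
\]
If $\omega^4=1$, then $\omega^{m^2}=\frac{1+\omega}2+\frac{1-\omega}2(-1)^m$. If
all $z_j=\pm1$, the matrices in \eqref{eq.an} commute and
$\alpha_n=\cosh(\frac vn\sum z_j)$. Therefore the polynomial
\[
 \mathcal B_n(\omega_1,\dots,\omega_n)=\sum_{z\in\{\pm1\}^n}
 \sech\Bigl(\frac vn\sum_jz_j\Bigr)\prod_j\frac{1+\omega_jz_j}2
\]
is bounded by $C$ when all $\omega_j\in\{\pm1,\pm i\}$. It is affine in each
variable. Hence the Bernstein polynomials $\mathcal B_n(\omega,\dots,\omega)$ are
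bounded by $C$ on the square $|\re\omega|+|\im\omega|\leq1$. On $[-1,1]$ they
converge to $\sech(v\omega)$. By Vitali's theorem, $\sech(v\omega)$ is holomorphic
and bounded in the open square. But it has a pole at $i\pi/2v$, which lies in the
closed square because $v\geq\pi/2$.
\end{proof}

For the last statement we build a medium whose transmission coefficient cancels
the free phase $e^{-itk^2}$ on a large part of a frequency band of length about
$1/t$.

\begin{proof}[Proof of Theorem \ref{thm.3}(iii)]
Write $e(u)=e^{2\pi iu}$. Let $d\geq4$ be an even integer, to be chosen in terms
of $\epsilon$. For $N\geq1$ set
\[
 Q=d^N,\qquad
 \mathcal E=\Bigl\{\sum_{i=0}^{N-1}\ell_id^i:\ \ell_i\in\Z,\ 0\leq\ell_i<d/2\Bigr\},
 \qquad\#\mathcal E=2^{-N}Q.
\]

\emph{Step 1: the quadratic phase.} For functions on $\R/\Z$ or on $\Z/Q\Z$, let
$\|\cdot\|_A$ be the sum of the moduli of the Fourier coefficients. Fix a smooth
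real $1$-periodic function $\phi$ with $\phi(u)=u$ on $[0,\frac12]$, and put
$\phi_i(\ell)=\phi(\ell/d^i)$. For $\ell\in\mathcal E$ and $0\leq i\leq N$, the
fractional part of $\ell/d^i$ is less than $\frac12$, so it equals $\phi_i(\ell)$.
Consequently $\ell_i=d\phi_{i+1}(\ell)-\phi_i(\ell)$. Since
$\ell^2/Q=\sum_i\ell_i\,\ell/d^{N-i}$, the real function
\[
 \Theta=\frac1N\sum_{i=0}^{N-1}(d\phi_{i+1}-\phi_i)\phi_{N-i}
\]
satisfies
\begin{equation}\label{eq.chirp}
 e(N\Theta(\ell))=e(\ell^2/Q)\quad\text{for $\ell\in\mathcal E$},\qquad
 \|\Theta\|_A\leq(d+1)\|\phi\|_A^2.
\end{equation}
The last bound does not depend on $N$. From now on we assume that
$v\geq\exp(2\pi(d+1)\|\phi\|_A^2)$. Then $\|\sin2\pi(\Theta+\tau)\|_A\leq v$ for
all real $\tau$.

\emph{Step 2: extraction of one harmonic.} The even periodic function
$F(u)=\sech(\sin2\pi u)$ is not entire. Hence there is an absolute constant
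$c_1\in(0,1)$ such that its Fourier coefficients satisfy $|\hat F(N)|\geq c_1^N$
for infinitely many $N>0$. We consider only such $N$. By \eqref{eq.chirp},
$\hat F(N)$ is also the $N$-th Fourier coefficient in $\tau$ of the average below.
So there is $\tau$ with
\begin{equation}\label{eq.tau}
 \Bigl|\frac1{\#\mathcal E}\sum_{\ell\in\mathcal E}
 e(-\ell^2/Q)\,F(\Theta(\ell)+\tau)\Bigr|\geq c_1^N.
\end{equation}

\emph{Step 3: free phases.} For $y_j$ as in \eqref{eq.step} and $|\omega_j|=1$,
put
\[
 m(k)=1/\alpha_n(\omega_1e^{-2iky_1},\dots,\omega_ne^{-2iky_n}).
\]
We claim that, for Schwartz functions $f$ and $0<t\leq1$,
\begin{equation}\label{eq.boost}
 \Bigl|\int e^{-itk^2}m(k)|\hat f(k)|^2dk\Bigr|
 \leq Ct^{-1+\frac2p+\epsilon}\|f\|_{L^{p'}}^2.
\end{equation}
Let $f\in C_c^\infty$. For large $\lambda$, the functions
$e^{i\lambda y}f(y+t\lambda)$ and $e^{i\lambda y}f(y-t\lambda)$ are supported in
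$y<0$ and $y>1$, respectively. Inserting them in $N_p(q,t)$, we obtain
\eqref{eq.boost} with $T(\lambda+k)$ in place of $m(k)$. If the $y_j$ are linearly
independent over $\mathbb Q$, Kronecker's theorem gives \eqref{eq.boost} for all
$\omega_j$. The general case follows by continuity in the $y_j$ and in $f$.

\emph{Step 4: choice of the layers.} Let $n=\lceil c_1^{-3N}\rceil$. The real
function $\zeta=v^{-1}\sin2\pi(\Theta+\tau)$ has $\|\zeta\|_A\leq1$. Thus
$\zeta(\ell)=\EE[\omega\,e(-\ell u)]$ for a random pair $(\omega,u)$ with
$|\omega|=1$ and $u\in[0,1)$; any unused probability is divided equally between
$(1,0)$ and $(-1,0)$. Take independent copies $(\omega_j,u_j)$, and put
\[
 y_j=(\nu_j+u_j)/n^2,\qquad k_\ell=\pi n^2\ell,\qquad t=\frac2{\pi n^4Q}.
\]
Then $e^{-itk_\ell^2}=e(-\ell^2/Q)$. Moreover
$z_j=\omega_je^{-2ik_\ell y_j}=\omega_je(-\ell u_j)$ satisfies
$\EE\,\Sigma(z_j)=\zeta(\ell)\Sigma(1)$. By Lemma \ref{lem.lln},
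$\EE|\alpha_n(z)-\cosh v\zeta(\ell)|\leq Cn^{-1/2}$. Both terms have modulus at
least one, so
\[
 \EE\,|m(k_\ell)-F(\Theta(\ell)+\tau)|\leq Cn^{-1/2}.
\]
Here and below $C$ is independent of $N$. In view of \eqref{eq.tau}, for large $N$
we can fix a realization such that
\begin{equation}\label{eq.real}
 \Bigl|\sum_{\ell\in\mathcal E}e^{-itk_\ell^2}m(k_\ell)\Bigr|
 \geq\tfrac12c_1^N\,\#\mathcal E.
\end{equation}

\emph{Step 5: the test function.} Fix $\psi_1\in C_c^\infty(-1,1)$ with
$\|\psi_1\|_{L^2}=1$, and let
$\hat f(k)=\sum_{\ell\in\mathcal E}\psi_1(n(k-k_\ell))$. On $|k|\leq\pi n^2Q$ the
derivative of $e^{-itk^2}m(k)$ is bounded by a constant depending only on $v$,
because $0<y_j<1$ and $|\alpha_n|\geq1$. So \eqref{eq.real} gives, for large $N$,
\begin{equation}\label{eq.low}
 \Bigl|\int e^{-itk^2}m|\hat f|^2dk\Bigr|
 \geq\frac{\#\mathcal E}n\Bigl(\frac{c_1^N}2-\frac Cn\Bigr)
 \geq\frac{c_1^N2^{-N}Q}{4n}.
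\end{equation}
On the other hand $f(y)=n^{-1}\check\psi_1(y/n)P_N(n^2y/2)$, where
\[
 P_N(u)=\sum_{\ell\in\mathcal E}e(\ell u)=P_1(u)P_{N-1}(du),\qquad P_0=1.
\]
The usual bound for the Dirichlet kernel $P_1$ gives
$d^{-1}\sum_{j=0}^{d-1}|P_1((u+j)/d)|\leq C_0\log d$, with an absolute constant
$C_0\geq1$. By induction, $\|P_N\|_{L^1(0,1)}\leq(C_0\log d)^N$. Since $P_N$ is
periodic and $|P_N|\leq Q$, we get
\begin{equation}\label{eq.fnorm}
 \|f\|_{L^{p'}}\leq C\|P_N\|_{L^{p'}(0,1)}\leq C(C_0\log d)^NQ^{1/p}.
\end{equation}

Finally, $t^{-1+2/p+\epsilon}\leq2n^4Q^{1-2/p-\epsilon}$. Combining
\eqref{eq.boost}, \eqref{eq.low} and \eqref{eq.fnorm}, we arrive at
\[
 Q^\epsilon\leq Cn^5\,2^Nc_1^{-N}(C_0\log d)^{2N}.
\]
Taking $N$-th roots and letting $N\to\infty$ gives
$d^\epsilon\leq2c_1^{-16}(C_0\log d)^2$. This is false if $d$ was chosen large
enough in terms of $\epsilon$.
\end{proof}

\end{document}
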